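\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\val}{\mathit{val}}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}

\begin{document}

\title{Hybrid Petri Nets:\\
the Decidability Boundary\\
for Reachability and Safety Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study hybrid Petri nets, the untimed nets of David and Alla in which
discrete transitions fire in whole units and continuous transitions
fire by real amounts. Reachability is decidable for purely discrete
nets and for purely continuous nets. For their combination, it was
known to be decidable when the fluid has a single direction of flow.
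We show that reachability and coverability are undecidable for hybrid
Petri nets, and we locate the boundary exactly in two ways. First, both
problems are decidable with one continuous transition and undecidable
with two. Second, we classify all sets of permitted types of continuous
transitions. Both problems are decidable if every continuous transition
is a source, a sink or a one-to-one transfer. Any other type, on its
own, makes both undecidable, even under finite control. We also prove
decidability when the continuous part is a marked graph. The positive
results allow an arbitrary discrete part and arbitrary self-loops.
\end{abstract}

\section{Introduction}\label{intro}

A hybrid Petri net \cite{DA10} is a Petri net in which some places hold
fluid instead of tokens, and some transitions fire by real amounts.
The tokens switch the continuous transitions on and off, while the
discrete transitions may test, add and remove fixed quantities of
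fluid. Such nets describe systems in which large populations or
physical flows are governed by discrete logic, for instance
manufacturing systems \cite{BGM00}. The basic version of the model has
no timing and is called \emph{autonomous}. It is the subject of this
paper.

The two extreme cases are well understood. For discrete nets,
coverability \cite{KM69} and reachability \cite{M84} are decidable, and
the latter is Ackermann-complete \cite{CO21,L21,LS19}. For continuous
nets, reachability is decidable in polynomial time \cite{FH15}, which
has made them a useful relaxation in safety verification
\cite{BFHH16}. With a finite control it is NP-complete \cite{BH17};
see \cite{ABO26} for recent results in fixed dimension.

Much less is known when both kinds of transitions act on the same
fluid. Balduzzi, Di Febbraro, Giua and Seatzu \cite{BDGS01} took up the
decidability of reachability for untimed hybrid nets in 2001, and
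proposed to approach it through a hierarchy of subclasses. They proved
decidability for single-rate nets, where the vector of flow rates is
constant up to a scalar. In essence, such a net has one continuous
transition. To our knowledge, the rest of the question has remained
open. Is reachability decidable for hybrid Petri nets, and if it is
not, which continuous parts can be added to a Petri net without losing
decidability?

Two natural attempts at an algorithm fail. One could choose a small
unit of fluid and treat the net as a discrete one. But a transition
that consumes two units for each unit it produces can halve a quantity
any number of times, so no unit can be fixed in advance. One could also
summarize each continuous phase by a formula of \cite{BH17} and leave
the rest to an algorithm for Petri nets. But a run has unboundedly many
phases, and real values are carried from one to the next.

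In the other direction, continuous counters with zero tests lead to
undecidability \cite{BH17,XDIS03}, and so do piecewise constant flows
in three dimensions \cite{AMP95}. A discrete transition can test a
bounded place for zero by inspecting a complementary place. A negative
answer for the unrestricted model is therefore to be expected from
these results, although we have not found it stated. Such a translation
does not tell where the boundary lies. It spends a continuous
transition on each direction of flow, and each of these transitions has
to update the complementary places too.

We determine the boundary with respect to two parameters. The first is
the number of continuous transitions. Reachability and coverability are
decidable with one continuous transition, and more generally when the
continuous part is a marked graph. They are undecidable with two
continuous transitions. Two transitions provide a single real register,
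which we use to force a run to be exponentially long, by means of the
multiplicative order of $2$ modulo powers of $3$. A lower bound of this
kind is enough to make a Petri net carry out zero tests faithfully.

The second parameter is the \emph{type} of a continuous transition,
that is, the list of the nonzero entries of its effect. For instance, a
pipe has type $\{-1,1\}$, a pipe that loses a tenth of its flow has
type $\{-10,9\}$, and a mixer may have type $\{-1,-1,2\}$. We obtain a
dichotomy for all sets of types. The two problems are decidable if
every continuous transition only produces, only consumes, or has type
$\{-1,1\}$. Every other type alone makes them undecidable.

Several ingredients come from earlier work. The abstraction of
fractional parts by their order goes back to the regions of Alur and
Dill \cite{AD94}. In Section~\ref{patterns} we use it in the form of
Dang's pattern technique \cite{D03}, where the unbounded integral parts
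are kept exactly in a discrete machine. Section~\ref{transfers} rests
on the integrality of network flows \cite{S86}. Section~\ref{two} uses
weak computation by Petri nets \cite{H76} and the method of
Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki \cite{CLLLM21},
who validate many zero tests at once by counting loop iterations. In
their work the count is certified by a further counter. Here it is
certified by the real register.

Section~\ref{prel} contains the definitions. Sections~\ref{patterns}
and~\ref{transfers} give the two decision procedures, and
Sections~\ref{two} and~\ref{other} give the two undecidability proofs.
The main theorems are collected in Section~\ref{main}.
Section~\ref{concl} discusses variants and the cases that remain open.

\section{Preliminaries}\label{prel}

A \emph{hybrid Petri net} (HPN) has a finite set $P$ of places, divided
into discrete places $P_d$ and continuous places $P_c$, and a finite
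set $T$ of transitions, divided into discrete transitions $T_d$ and
continuous transitions $T_c$. Its arc weights
$\Pre,\Post:P\times T\to\Q_{\ge0}$ are integers on discrete places, and
they satisfy $\Pre(p,t)=\Post(p,t)$ for $p\in P_d$ and $t\in T_c$.
The \emph{effect} of $t$ is $C_t=\Post(\cdot,t)-\Pre(\cdot,t)$. We
write $e_p$ for the unit vector of a place $p$. The \emph{continuous
part} of the net is its restriction to $P_c$ and $T_c$.

A \emph{marking} is a map $m:P\to\R_{\ge0}$ that is integral on $P_d$.
A discrete transition $t$ can fire at $m$ if $m\ge\Pre(\cdot,t)$, and
the result is $m+C_t$. A continuous transition $t$ can fire by a real
\emph{amount} $a>0$ if $m(p)\ge\Pre(p,t)$ for all $p\in P_d$ and
$m(p)\ge a\Pre(p,t)$ for all $p\in P_c$. The result is $m+aC_t$.

Given an HPN and rational markings $m_0$ and $m_f$, the
\emph{reachability problem} asks whether finitely many firings lead
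from $m_0$ to $m_f$. The \emph{coverability problem} asks whether they
lead to some $m\ge m_f$. Coverability expresses the violation of a
safety property, such as the overflow of a tank.

A continuous place $p$ is a \emph{loop place} of $t\in T_c$ if both
$\Pre(p,t)$ and $\Post(p,t)$ are positive. As usual for continuous nets
(see \cite{FH15}), it is convenient to merge consecutive firings of one
transition. A \emph{step} of $t\in T_c$ with amount $a>0$ leads from a
marking $m$ to $m'=m+aC_t$, provided that
\begin{itemize}
\item $m(p)\ge\Pre(p,t)$ for all $p\in P_d$,
\item $m'\ge0$, and
\item $m(p)>0$ and $m'(p)>0$ for every loop place $p$ of $t$.
\end{itemize}
A firing of a discrete transition is also called a step, with amount
$1$. A \emph{run} is a finite sequence of consecutive steps.

\begin{lemma}\label{steps}
(1) Every firing is a step, and every step is a finite sequence of
firings.

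(2) A continuous step with amount $a_1+a_2$, where $a_1,a_2>0$, can be
split into two steps with amounts $a_1$ and $a_2$.

(3) A step remains a step if the same marking is added to both of its
ends.
\end{lemma}
\begin{proof}
A continuous firing has $m\ge a\Pre(\cdot,t)$ and
$m'\ge a\Post(\cdot,t)$ on $P_c$, so it is a step. Conversely, divide a
step into $n$ equal parts. All intermediate markings lie on the segment
from $m$ to $m'$. An input place that is not a loop place permits each
part, since it is nonnegative afterwards. A loop place $p$ always holds
at least $\min(m(p),m'(p))>0$, so it permits each part when $n$ is
large. This proves (1). Statement (2) follows from convexity, and (3)
is immediate. \qed
\end{proof}

The following changes of units do not affect either problem. We may
\emph{scale} a continuous transition by multiplying its arcs to and
from continuous places by a positive rational. We may scale a
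continuous place in the same way, together with its values in $m_0$ and
$m_f$. We may also \emph{magnify} the instance by $D>0$. This
multiplies by $D$ the values of $m_0$ and $m_f$ on $P_c$ and the arcs
between $P_c$ and $T_d$, so that the amounts of continuous steps are
multiplied by $D$.

The \emph{type} of $t\in T_c$ is the multiset of nonzero entries of
$C_t$, taken up to a positive factor. We call $t$ a \emph{source} if
its type has no negative entry, a \emph{sink} if it has no positive
entry, and a \emph{transfer} if it is $\{-1,1\}$. The types of these
three kinds are \emph{simple}. For a set $\T$ of types, HPN$(\T)$ is
the class of nets whose continuous transitions all have types in $\T$.

The continuous part is a \emph{marked graph} if, for every $p\in P_c$,
the numbers $C_t(p)$ with $t\in T_c$ include at most one positive and
at most one negative number, and these two have the same absolute value
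when both exist. This holds trivially when $|T_c|\le1$.

A \emph{vector addition system with states} (VASS) is a finite
automaton with counters over $\N$. Its edges may add constant vectors
to the counters and test that a counter is at least a given constant.

\begin{lemma}[\cite{KM69,M84}]\label{vass}
Reachability and coverability are decidable for VASS.
\end{lemma}

For undecidability we describe nets by \emph{programs}. A program is a
finite directed graph whose vertices are discrete places, holding one
token in total. Each edge is a discrete transition that moves this
token, and it may also consume and produce fixed quantities in other
places. Each continuous transition $t$ of a program has a private
discrete place that it needs and returns. The instruction
\texttt{flow}$(t)$ consists of two consecutive edges. The first puts a
token into that place, and the second removes it. Thus $t$ fires by an
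arbitrary total amount $a\ge0$ during \texttt{flow}$(t)$, and it is
disabled at all other times. Continuous transitions of programs have no
loop places, so they are determined by their effects.

We write \texttt{loop}$\{X\}$ for any number of repetitions of $X$, and
\texttt{loop}$^+\{X\}$ for at least one. A run of a program is
\emph{complete} if it reaches the final vertex.

\section{Marked Graphs and Patterns}\label{patterns}

Suppose that the continuous part is a marked graph, with
$T_c=\{t_1,\dots,t_k\}$. By scaling places we make all entries
$C_{t_i}(p)$ belong to $\{-1,0,1\}$. By magnifying we then make $m_0$,
$m_f$ and all arcs of discrete transitions integral. For $p\in P$, let
$i(p)$ be the index with $C_{t_{i(p)}}(p)=1$, and let $j(p)$ be the
index with $C_{t_{j(p)}}(p)=-1$. A missing index is set to $0$.

At any point of a run, let $f_i$ be the fractional part of the total
amount fired by $t_i$ so far, and put $f_0=0$. The current marking has
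the form
\[
 m(p)=n(p)+f_{i(p)}-f_{j(p)}
\]
with integers $n(p)$. The \emph{pattern} of $f=(f_0,\dots,f_k)$ is the
set of pairs $(i,j)$ with $f_i\le f_j$. Let $[\varphi]$ be $1$ if
$\varphi$ holds and $0$ otherwise. Since $|f_i-f_j|<1$, for every
integer $c$ we have
\begin{equation}\label{tests}
\begin{aligned}
 m(p)\ge c &\iff n(p)\ge c+[f_{i(p)}<f_{j(p)}],\\
 m(p)>0    &\iff n(p)\ge [f_{i(p)}\le f_{j(p)}],\\
 m(p)=c    &\iff n(p)=c \text{ and } f_{i(p)}=f_{j(p)}.
\end{aligned}
\end{equation}
In particular $n\ge0$. Once the pattern is known, the first two
conditions are lower bounds on $n(p)$.

By Lemma~\ref{steps}(2), we need only consider continuous steps with
amounts $0<a<1$. Such a step of $t_i$ replaces $f_i$ by $f_i+a-w$,
where $w=\lfloor f_i+a\rfloor\in\{0,1\}$, and it replaces $n$ by
$n+wC_{t_i}$. We write $f\to_{i,w}f'$ if $f'$ arises from $f$ in this
way for some $a\in(0,1)$.

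\begin{example}
Let $t_1$ fill a buffer $p$ and let $t_2$ empty it. Suppose that
$f=(0,0.3,0.8)$ and $n(p)=1$, so that $m(p)=0.5$. Firing $t_1$ by $0.5$
gives $w=0$ and a new pattern with $f_1=f_2$. Firing it by $0.8$
instead gives $f_1=0.1$. The pattern is then unchanged, but $w=1$ and
$n(p)$ becomes $2$.
\end{example}

\begin{lemma}\label{pattern}
If $f\to_{i,w}f'$ and $g$ has the pattern of $f$, then $g\to_{i,w}g'$
for some $g'$ with the pattern of $f'$.
\end{lemma}
\begin{proof}
There is an increasing bijection $\phi$ of $[0,1)$ with $\phi(f_j)=g_j$
for all $j$. Extend it to $\R$ by $\phi(x+1)=\phi(x)+1$. The extension
is increasing and preserves integral parts. If $a$ witnesses
$f\to_{i,w}f'$, take the amount $\phi(f_i+a)-g_i$, which lies in
$(0,1)$. It gives the same $w$, and $g'_j=\phi(f'_j)$ for all $j$. \qed
\end{proof}

Hence $\to_{i,w}$ induces a relation on the finitely many patterns.
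This relation is computable, since each instance of it is a system of
linear inequalities.

\begin{lemma}\label{markedgraph}
Reachability and coverability are decidable for HPNs whose continuous
part is a marked graph.
\end{lemma}
\begin{proof}
We build a VASS whose states are the patterns and whose counters are
the $n(p)$. Conditions on $m$ are translated by (\ref{tests}). For a
discrete transition $t$, there is an edge from each pattern to itself
that tests $m\ge\Pre(\cdot,t)$ and adds $C_t$. For each
$\pi\to_{i,w}\pi'$, there is an edge from $\pi$ to $\pi'$ with three
parts. It tests, under $\pi$, the discrete preconditions of $t_i$ and
the positivity of its loop places. It adds $wC_{t_i}$. It then tests,
under $\pi'$, that $m\ge0$ and that the loop places are positive.

Start with counters $m_0$ and the pattern of $f=0$. Every run of the
net projects to a run of the VASS. By Lemma~\ref{pattern} and induction
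on the length, every run of the VASS is such a projection. Finally, by
(\ref{tests}), $m=m_f$ is a finite union of reachability targets of the
VASS, and $m\ge m_f$ is a finite union of coverability targets. Apply
Lemma~\ref{vass}. \qed
\end{proof}

\section{Sources, Sinks and Transfers}\label{transfers}

In this section all types are simple. A place may now be shared by many
continuous transitions, so the patterns of the previous section no
longer determine the relevant tests. We use network flows instead.

We begin with four normalizations.
\begin{enumerate}
\item It suffices to decide reachability. For coverability, add an
always enabled transition with effect $-e_p$ for every place $p$, of
the same kind (discrete or continuous) as $p$. By
Lemma~\ref{steps}(3), $m_f$ is reachable in the new net iff it is
coverable in the old one.
\item By scaling and magnifying, each transfer has an effect
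$e_q-e_p$, and $m_0$, $m_f$, all effects and all arcs of discrete
transitions are integral.
\item No discrete transition both consumes from and produces into the
same continuous place. To arrange this, add a discrete lock place with
one token in $m_0$ and $m_f$, which every continuous transition needs
and returns. Replace each discrete $t$ by two transitions. The first
takes the lock and $\Pre(\cdot,t)$ and marks a private place. The
second unmarks that place and returns the lock and $\Post(\cdot,t)$.
\item There is an \emph{idle} discrete transition without arcs, and
every run begins and ends with it.
\end{enumerate}

Call a word $w=t_1\cdots t_n$ over $T$ \emph{admissible} if $t_1$ and
$t_n$ are idle and, as far as the discrete places are concerned, $w$
can be fired from $m_0$ and ends in $m_f$. For such a word, let $Q(w)$
be the following polyhedron. Its variables are the amounts $a_i$ for
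$t_i\in T_c$ and the values $m_i(p)$ for $p\in P_c$ and $0<i<n$. They
are nonnegative and satisfy
\begin{equation}\label{flow}
 m_i(p)=m_{i-1}(p)+a_iC_{t_i}(p)\qquad(p\in P_c,\ 1\le i\le n),
\end{equation}
where $m_n=m_f$, and $a_i=1$ for discrete $t_i$.

If $p$ is a loop place of $t_i$, we call the variables $m_{i-1}(p)$ and
$m_i(p)$ \emph{required}. A point of $Q(w)$ is \emph{good} if all
required variables are positive. A run from $m_0$ to $m_f$ gives a good
point for its word. Conversely, by the third normalization, a good
point gives such a run once the steps with amount $0$ are omitted.

\subsection{Amounts of Sources and Sinks}

Let $s$ be the number of sources and sinks, and let $W\ge1$ be an
integer bound on the $\ell_1$-norms of their effects. Put $\Delta=W^s$.

\begin{lemma}\label{special}
If $m_f$ is reachable, then for some positive integer
$D\le(s+1)\Delta^{s+1}$ it is reachable by a run in which all amounts
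of sources and sinks are multiples of $1/D$.
\end{lemma}
\begin{proof}
Take a run to $m_f$. Merge all steps of a source into its first step,
and all steps of a sink into its last step. This can only increase the
markings in between, so the result is again a run to $m_f$. Let $w$ be
its word. At most $s$ variables of $Q(w)$ are amounts of sources or
sinks, and we call them \emph{special}. Bound all variables from above
by an integer that is large enough to retain the good point of our run.
Call the resulting polytope $Q$.

In the matrix of (\ref{flow}), each column that is not special has one
entry $1$, one entry $-1$, and zeros elsewhere. A matrix whose columns
have at most one $1$, at most one $-1$, and zeros elsewhere is totally
unimodular \cite{S86}. Each special column is a sum of at most $W$
signed unit vectors. By multilinearity, every square submatrix
therefore has a determinant of absolute value at most $\Delta$. By
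Cramer's rule, the coordinates of each vertex of $Q$ have a common
denominator that is at most $\Delta$.

Each required variable is nonnegative on $Q$ and positive somewhere on
$Q$. Hence every point in the relative interior of $Q$ is good. Let
$Q'$ be the projection of $Q$ onto the special variables. Choose
affinely independent vertices of $Q'$ that span its affine hull. There
are at most $s+1$ of them, and each is the projection of a vertex of
$Q$. Their barycenter thus has a common denominator
$D\le(s+1)\Delta^{s+1}$, and it lies in the relative interior of $Q'$.
A linear map sends the relative interior of a convex set onto the
relative interior of its image \cite[Theorem 6.6]{R70}. So the
barycenter is the projection of a good point. \qed
\end{proof}

We can try the finitely many values of $D$ in turn. After magnifying by
$D$ and applying Lemma~\ref{steps}(2), sources and sinks fire by the
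amount $1$ only. Let $Q_1(w)$ be the set of points of $Q(w)$ that have
$a_i=1$ whenever $t_i$ is not a transfer. It remains to decide whether
$Q_1(w)$ has a good point for some admissible $w$.

\subsection{Amounts of Transfers}

Let $G(w)$ be the directed graph with the nodes $(p,i)$, for $p\in P_c$
and $1\le i\le n$, and with one arc for each remaining variable:
\begin{itemize}
\item a \emph{storage arc} from $(p,i)$ to $(p,i+1)$ for $m_i(p)$;
\item a \emph{transfer arc} from $(p,i)$ to $(q,i)$ for $a_i$, if $t_i$
is a transfer with effect $e_q-e_p$.
\end{itemize}
The equations (\ref{flow}) say that $Q_1(w)$ is the set of nonnegative
flows in $G(w)$ with certain integral supplies at the nodes. So
$Q_1(w)$ has an integral point if it is nonempty \cite{S86}. However,
it may have good points and yet no integral good point.

\begin{example}\label{split}
One unit of fluid has to go from $p$ to $q$ by a transfer $t$. In
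addition, a source $t'$ with loop places $p$ and $q$ has to fire. With
the word $t\,t'\,t$ (between idle steps), this is possible only if the
first step moves a proper fraction of the unit. Consider the integral
flow in which the last step moves the whole unit. It can be perturbed
into a good flow along a cycle that takes the first transfer arc, goes
forward along $q$, and returns against the last transfer arc and
against the storage arcs of $p$.
\end{example}

For a set $M$ of arcs, let $G(w,M)$ be $G(w)$ together with a reversed
copy of each arc in $M$.

\begin{lemma}\label{certificate}
$Q_1(w)$ has a good point iff there are an integral point
$f\in Q_1(w)$ and a set $M$ of arcs such that
\begin{itemize}
\item[(a)] $f\ge1$ on $M$, and
\item[(b)] every required arc lies on a directed cycle of $G(w,M)$.
\end{itemize}
\end{lemma}
\begin{proof}
($\Leftarrow$) For each required arc $e\notin M$, choose a simple cycle
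of $G(w,M)$ through $e$. Count its arcs with $+1$ and its reversed arcs
with $-1$. This gives a circulation in $G(w)$ that is nonnegative
outside $M$ and equals $1$ on $e$. Let $g$ be the sum of these
circulations. For small $\varepsilon>0$, the flow $f+\varepsilon g$ is
nonnegative, and it is positive on $M$ and on all required arcs.

($\Rightarrow$) Let $x$ be a good point, let $f$ be any integral point,
and let $M$ be the support of $f$. A required arc in $M$ forms a cycle
with its reversed copy. Let $e$ be a required arc outside $M$. The
circulation $x-f$ is positive on $e$, and it is negative only on arcs
of $M$. Reversing these arcs turns it into a nonnegative circulation in
$G(w,M)$ that is positive on $e$. Hence $e$ lies on a directed cycle.
\qed
\end{proof}

\begin{lemma}\label{simple}
Reachability and coverability are decidable for HPNs in which all types
are simple.
\end{lemma}
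\begin{proof}
Encode a pair $(w,M)$ as a word over a finite alphabet. Its $i$-th
letter gives $t_i$ and tells which arcs leaving the nodes $(p,i)$
belong to $M$. A set of nodes is a $|P_c|$-tuple of sets of positions.
A node $v$ is reachable from $u$ in $G(w,M)$ iff it belongs to every
set that contains $u$ and is closed under the arcs. So condition (b) is
expressible in monadic second-order logic over words. By B\"uchi's
theorem \cite{B60}, we can construct a finite automaton that checks (b)
and checks that the first and last transitions are idle.

Now build a VASS with one counter for each place, started at $m_0$. It
guesses the letters one by one and feeds them to the automaton. For a
letter with transition $t$, it first tests the preconditions of $t$ on
the discrete places. If $t$ is not a transfer, it adds $C_t$ once. If
$t$ is a transfer, it adds $C_t$ any number of times, and at least once
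if the transfer arc belongs to $M$. It then tests that the counter of
$p$ is at least $1$ for each $p$ whose storage arc belongs to $M$.

This VASS reaches an accepting state with counters $m_f$ iff there are
an admissible $w$, an integral $f\in Q_1(w)$ and a set $M$ satisfying
(a) and (b). Lemmas~\ref{vass}, \ref{special} and~\ref{certificate}
complete the proof. \qed
\end{proof}

\section{Two Continuous Transitions}\label{two}

\subsection{A Real Register}

We use two continuous transitions $t_\alpha,t_\beta$ and six continuous
places $p^+_\lambda,p^-_\lambda$, for $\lambda\in\{1,2,3\}$. The places
represent two real variables $\alpha$ and $\beta$ through the invariant
\[
 m(p^+_\lambda)=12+(\beta-\lambda\alpha),\qquad
 m(p^-_\lambda)=12-(\beta-\lambda\alpha).
\]
Initially $\alpha=\beta=1$. The effect of $t_\alpha$ is $\mp\lambda$ on
$p^\pm_\lambda$, and the effect of $t_\beta$ is $\pm1$ on
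$p^\pm_\lambda$. So a step of $t_\alpha$ increases $\alpha$ by its
amount, and likewise for $t_\beta$ and $\beta$. No continuous place
ever holds more than $24$.

The instruction \texttt{choose}~$\alpha$ is an edge with effect
$-3C_{t_\alpha}$, followed by \texttt{flow}$(t_\alpha)$. It changes
$\alpha$ and leaves $\beta$ fixed. If $\alpha,\beta\in[0,3]$
beforehand, then it can give $\alpha$ any value in $[0,3]$, because
$|\beta-\lambda\alpha|\le12$ on $[-3,3]^2$. The instruction
\texttt{choose}~$\beta$ is defined in the same way.

For $d\in\{0,1,3\}$, the instruction
\texttt{test}~$\beta=\lambda\alpha-d$ is an edge that consumes and
returns $12-d$ at $p^+_\lambda$ and $12+d$ at $p^-_\lambda$. It is
enabled iff the equation holds.

We regard $\alpha$ as a register, with four instructions:
\[
\begin{array}{ll}
\texttt{third}: &
 \texttt{choose }\beta;\ \texttt{test }\beta=\alpha;\
 \texttt{choose }\alpha;\ \texttt{test }\beta=3\alpha\\
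\texttt{triple}: &
 \texttt{choose }\beta;\ \texttt{test }\beta=3\alpha;\
 \texttt{choose }\alpha;\ \texttt{test }\beta=\alpha\\
\texttt{tick}: &
 \texttt{choose }\beta;\ (\texttt{test }\beta=2\alpha\text{ or }
 \texttt{test }\beta=2\alpha-3);\\
& \texttt{choose }\alpha;\ \texttt{test }\beta=\alpha\\
\texttt{one}: &
 \texttt{choose }\beta;\ \texttt{test }\beta=\alpha;\
 \texttt{test }\beta=2\alpha-1.
\end{array}
\]
In any execution, \texttt{third} replaces $\alpha$ by $\alpha/3$,
\texttt{triple} replaces it by $3\alpha$, and \texttt{tick} replaces it
by $2\alpha$ or $2\alpha-3$. The instruction \texttt{one} succeeds only
if $\alpha=1$, and it leaves $\alpha=\beta=1$. Conversely, each of
these outcomes is possible if $\alpha,\beta\in[0,3]$ beforehand and the
new value of $\alpha$ is in $[0,3]$. In that case $\beta\in[0,3]$
afterwards.

\begin{example}
One \texttt{third} takes the register from $1$ to $\frac13$. If the
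register stays in $[0,3]$, successive ticks then give
$\frac23,\frac43,\frac83,\frac73,\frac53,\frac13$. The first return to
$\frac13$ takes six ticks.
\end{example}

\begin{lemma}\label{order}
Let $q,n\ge0$. Starting from $\alpha=\beta=1$, the sequence
\[
 \texttt{third}^{\,q};\ \texttt{tick}^{\,n};\
 \texttt{loop}\{\texttt{triple}\};\ \texttt{one}
\]
can be executed iff $2\cdot3^q$ divides $n$.
\end{lemma}
\begin{proof}
After the ticks, $\alpha=s/3^q$ for an integer
$s\equiv2^n\pmod{3^{q+1}}$. If $j$ triplings follow and \texttt{one}
succeeds, then $s=3^{q-j}$. As $s$ is an integer prime to $3$, this
forces $s=1$. Since $2$ is a primitive root modulo every power of $3$,
its order modulo $3^{q+1}$ is $2\cdot3^q$, and this number divides $n$.

Conversely, let $2\cdot3^q$ divide $n$. Choose the ticks so that
$0<s<3^{q+1}$ throughout. Then $s=1$ after the last tick, and $q$
triplings return the register to $1$. All values stay in $[0,3]$. \qed
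\end{proof}

\subsection{Zero Tests}

Let $\mathcal M$ be a machine with two counters $x$ and $y$, both
initially $0$, which it can increment, decrement and test for zero.
It is undecidable whether $\mathcal M$ halts \cite{M67}. We construct a
program with the register above and with discrete places
$x,\bar x,y,\bar y,z$. Each $u\in\{\bar x,\bar y,z\}$ has an auxiliary
place $u'$. Initially $\bar x=\bar y=z=1$, and the other counters are
$0$. The program has three phases.

\smallskip\noindent\emph{Phase 1.} Repeat the following round any
number of times. Execute \texttt{third} twice, and then, for each
$u\in\{\bar x,\bar y,z\}$, execute
\[
 \texttt{loop}\{u\dec1;\ u'\inc1\};\quad
 \texttt{loop}\{u'\dec1;\ u\inc3\}.
\]
A round at most triples $u+u'$. So after $k$ rounds each of
$\bar x,\bar y,z$ is at most $3^k$, and it is possible that all three
equal $3^k$.

\smallskip\noindent\emph{Phase 2.} Follow the control of $\mathcal M$.
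An increment of $x$ becomes $x\inc1;\ \bar x\dec1$, and a decrement
becomes $x\dec1;\ \bar x\inc1$. A successful zero test of $x$ becomes
the block
\[
\begin{array}{ll}
\texttt{zero}(x): & z\dec1;\\
& \texttt{loop}^+\{\bar x\dec1;\ x\inc1;\ \texttt{tick}\};\\
& \texttt{loop}\{x\dec1;\ \bar x\inc1;\ \texttt{tick}\}.
\end{array}
\]
The counter $y$ is treated in the same way. When the halting state is
reached, execute
$\texttt{loop}\{x\dec1;\ \bar x\inc1\}$ and then
$\texttt{loop}^+\{\texttt{zero}(x)\}$.

\smallskip\noindent\emph{Phase 3.} Execute
$\texttt{loop}\{\texttt{triple}\}$ and \texttt{one}. Then decrement
each counter any number of times, and go to the final vertex.

\smallskip
Let $m_f$ have one token on the final vertex, no other token, and the
same values as $m_0$ on the continuous places.

\begin{lemma}\label{minsky}
If $\mathcal M$ halts, then $m_f$ is reachable. If $m_f$ is coverable,
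then $\mathcal M$ halts.
\end{lemma}
\begin{proof}
Suppose that $\mathcal M$ halts. Choose $k$ such that $3^k$ exceeds all
counter values and the number of zero tests in its computation. Run $k$
rounds of Phase~1 so that $\bar x=\bar y=z=3^k$. Simulate $\mathcal M$,
running both loops of each \texttt{zero} block $3^k$ times. At the end
set $x$ to $0$, and add blocks until there have been $3^k$ in total.
There are $2\cdot9^k$ ticks, so Lemma~\ref{order}, with $q=2k$, lets
the run pass \texttt{one}. Emptying the counters gives $m_f$.

Suppose that $m_f$ is coverable, so that there is a complete run. Let
it have $k$ rounds in Phase~1 and $n$ ticks. During Phase~2, the sums
$x+\bar x$ and $y+\bar y$ are constant and at most $3^k$. So each loop
of a \texttt{zero} block runs at most $3^k$ times. There is at least
one block, and there are at most $3^k$ because each block decrements
$z$. Hence $1\le n\le2\cdot9^k$. By Lemma~\ref{order}, $2\cdot9^k$
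divides $n$, so equality holds.

Therefore both loops of every block run exactly $3^k$ times. For a
block \texttt{zero}$(x)$, this means that $\bar x=3^k$ and $x=0$ on
entry, and that the same values hold on exit. The same is true for $y$.
So Phase~2 follows a correct computation of $\mathcal M$ to the halting
state. \qed
\end{proof}

\begin{remark}\label{four}
With four continuous transitions, four continuous places suffice for
the register. Let the places hold $\alpha$, $6-\alpha$, $\beta$ and
$6-\beta$, with $\beta=0$ between instructions. An edge can test
$\alpha$ or $\beta$ for equality with a constant. For each
$\lambda\in\{\frac13,2,3\}$, one transition decreases $\alpha$ at rate
$1$ and increases $\beta$ at rate $\lambda$. The fourth transition
decreases $\beta$ and increases $\alpha$, both at rate $1$. To multiply
by $\lambda$, let the transition for $\lambda$ flow, test $\alpha=0$,
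let the fourth transition flow, and test $\beta=0$. For \texttt{tick},
an optional edge subtracts $3$ from $\beta$ between the two flows.
Lemmas~\ref{order} and~\ref{minsky} then hold with the same proofs.
\end{remark}

\section{Types That Are Not Simple}\label{other}

Fix a type $\tau$ that is not simple. We reduce Post's correspondence
problem to both of our problems, using only continuous transitions of
type $\tau$ and a finite control. Complementary places are not
available now, because they would change the type. We will instead
compute with quantities that can be lost but never gained, and detect
any loss at the end. In formulas, the name of a place also denotes its
content.

\subsection{Moving Fluid with a Gain}

We first observe that a continuous transition can be run in both
directions. Let $t$ have no loop places, and let $H>0$ be rational.
Consider the following sequence, in which $\Pre$ and $\Post$ are
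restricted to $P_c$:
\[
 \text{produce }H\Pre(\cdot,t);\quad \texttt{flow}(t);\quad
 \text{consume }H\Post(\cdot,t).
\]

\begin{lemma}\label{shift}
Every execution of this sequence changes the contents $m$ of the
continuous places by $hC_t$ for some real $h$. Every $h$ with
$|h|\le H$ and $m+hC_t\ge0$ is possible.
\end{lemma}
\begin{proof}
If the amount of the flow is $H+h$, then the total change is $hC_t$.
After the flow, the contents are $m+hC_t+H\Post(\cdot,t)$. So the flow
and the last edge are both possible when $h\ge-H$ and $m+hC_t\ge0$.
\qed
\end{proof}

Let $v$ be a vector of type $\tau$ or $-\tau$. We write
\texttt{shift}$(v)$ for this sequence, applied to a transition of type
$\tau$ whose effect is $v$ or $-v$. In either case it adds a real
multiple of $v$.

The type $\tau$ has entries of both signs and differs from $\{-1,1\}$.
After scaling, and after replacing $\tau$ by $-\tau$ if necessary, we
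are in one of two cases.
\begin{itemize}
\item[(A)] $\tau$ contains $-1$ and some $\lambda>1$. This applies if
a negative and a positive entry differ in absolute value.
\item[(B)] $\tau$ contains $-1,1,1$. This applies otherwise, since all
entries then have the same absolute value and there are at least three
of them. In this case we put $\lambda=2$.
\end{itemize}
For distinct continuous places $x,y,z$, define \texttt{move}$(x,y,z)$
to be
\[
\begin{array}{ll}
\texttt{shift}(-e_x+\lambda e_y+r) & \text{in case (A),}\\
\texttt{shift}(-e_x+e_y+e_z+r);\ \texttt{shift}(-e_z+e_y+r')\quad
 & \text{in case (B).}
\end{array}
\]
Here $r$ and $r'$ are fixed vectors with disjoint supports. They put
the remaining entries of the type on additional \emph{spare} places,
which are shared by all moves. In case (A), let $r'=0$. Put
$\rho=r+r'$, and let $\rho^+$ and $\rho^-$ be its positive and negative
parts. Lemma~\ref{shift} gives the two properties that we need.
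\begin{itemize}
\item[(M1)] Every execution of \texttt{move}$(x,y,z)$ preserves
$\lambda x+y+z$. It changes no continuous place other than $x,y,z$ and
the spare places.
\item[(M2)] If $0\le h\le\min(x,H)$ and the spare places hold at least
$h\rho^-$, then some execution changes the marking by
$h(-e_x+\lambda e_y+\rho)$.
\end{itemize}

\subsection{Comparing Two Words}

An instance of Post's correspondence problem is a finite list of pairs
$(u_i,v_i)$ of words over $\{1,2\}$. It is undecidable whether
$u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$ for some nonempty
sequence of indices \cite{P46}.

Fix an even $\ell$ with $\Lambda=\lambda^\ell\ge3$, and take
$H=\Lambda$. For a word $w=d_1\cdots d_k$, let
$\val(w)=\sum_j d_j\Lambda^{-j}$. Then $0\le\val(w)<1$, and $\val$ is
injective. Indeed, count missing letters as $0$. If two words first
differ at position $j$, that position contributes at least
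$\Lambda^{-j}$ to the difference of their values. The later positions
contribute less than $2\Lambda^{-j}/(\Lambda-1)\le\Lambda^{-j}$.

We use four \emph{tanks} $U,\bar U,V,\bar V$. A tank $X$ consists of
three continuous places $x_X,y_X,z_X$, and its \emph{mass} $|X|$ is the
sum of their contents. Let \texttt{amplify}$(X)$ consist of $\ell/2$
repetitions of
\[
 \texttt{move}(x_X,y_X,z_X);\ \texttt{move}(y_X,x_X,z_X).
\]
By (M1), each move multiplies the mass by at most $\lambda$, so
\texttt{amplify}$(X)$ multiplies it by at most $\Lambda$. Suppose that
the whole mass $c\le1$ is in $x_X$ and the spare places hold enough.
By (M2), it is then possible to end with exactly $\Lambda c$ in $x_X$
and nothing in $y_X$ and $z_X$. The values of $h$ used for this are
$c,\lambda c,\dots,\lambda^{\ell-1}c$. They sum to $gc$, where
$g=1+\lambda+\dots+\lambda^{\ell-1}$.

For $X\in\{U,V\}$ and $d\in\{1,2\}$, define
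\[
\begin{array}{ll}
\texttt{read}(X,d): & \text{produce }g\rho^-;\\
& \texttt{amplify}(X);\ x_X\dec d;\\
& \texttt{amplify}(\bar X);\ x_{\bar X}\dec\Lambda-1-d;\\
& \text{consume }g\rho^+.
\end{array}
\]
Two further continuous places $s_1,s_2$ initially hold $1/\lambda$
each. All other continuous places are initially empty. The program is
as follows.
\begin{enumerate}
\item Produce $(2/\lambda)\rho^-$, execute the four moves
\[
\begin{array}{ll}
\texttt{move}(s_1,x_U,z_U);\quad & \texttt{move}(s_1,x_{\bar V},z_{\bar V});\\
\texttt{move}(s_2,x_V,z_V); & \texttt{move}(s_2,x_{\bar U},z_{\bar U}),
\end{array}
\]
and consume $(2/\lambda)\rho^+$.
\item Repeat at least once: choose an index $i$, execute
\texttt{read}$(U,d)$ for the successive letters $d$ of $u_i$, and
execute \texttt{read}$(V,d)$ for the successive letters $d$ of $v_i$.
\item Consume $1$ from $x_{\bar U}$ and $1$ from $x_{\bar V}$, and go
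to the final vertex.
\end{enumerate}
Let $m_f$ have one token on the final vertex and be zero elsewhere.

\begin{lemma}\label{pcp}
If the instance has a solution, then $m_f$ is reachable. If $m_f$ is
coverable, then the instance has a solution.
\end{lemma}
\begin{proof}
Let $w$ be the common word of a solution, and let $c=\val(w)$. In
part~1, put $c$ into $x_U$ and $x_V$, and put $1-c$ into $x_{\bar U}$
and $x_{\bar V}$. This empties $s_1$ and $s_2$. The four values of $h$
sum to $2/\lambda$, so the spare places hold enough throughout and end
up empty.

In part~2, follow the solution and amplify exactly. We have
$\Lambda\val(dw')-d=\val(w')$ and
$\Lambda(1-\val(dw'))-(\Lambda-1-d)=1-\val(w')$. Hence, whenever $w'$
is the suffix of $w$ that remains to be read on $X$, the place $x_X$
holds $\val(w')$ and the place $x_{\bar X}$ holds $1-\val(w')$. As the
two masses sum to $1$, the values of $h$ in each \texttt{read} sum to
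$g$. So the spare places again hold enough and end up empty. Finally
$x_U=x_V=0$ and $x_{\bar U}=x_{\bar V}=1$, and part~3 leads to $m_f$.

For the second statement, take a complete run. Let $u$ and $v$ be the
words that it reads on $U$ and $V$, and let $A_X$ be the mass of the
tank $X$ after part~1. By (M1), part~1 preserves
$\lambda s_1+|U|+|\bar V|$ and $\lambda s_2+|V|+|\bar U|$. Therefore
\begin{equation}\label{budget}
 A_U+A_{\bar V}\le1,\qquad A_V+A_{\bar U}\le1.
\end{equation}
One \texttt{read}$(X,d)$ replaces $|X|$ by at most $\Lambda|X|-d$, and
it replaces $|\bar X|-1$ by at most $\Lambda(|\bar X|-1)+d$. By
induction, after a word $w$ of length $k$ has been read on $X$,
\[
 |X|\le\Lambda^k\bigl(A_X-\val(w)\bigr),\qquad
 |\bar X|-1\le\Lambda^k\bigl(A_{\bar X}-1+\val(w)\bigr).
\]
Just before part~3, both left-hand sides are nonnegative. Hence
\[
 A_U\ge\val(u),\quad A_{\bar U}\ge1-\val(u),\quad
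 A_V\ge\val(v),\quad A_{\bar V}\ge1-\val(v).
\]
The first inequality of (\ref{budget}) now gives $\val(u)\le\val(v)$,
and the second gives $\val(v)\le\val(u)$. So $u=v$, and the chosen
indices form a solution. \qed
\end{proof}

The continuous part of this net depends only on $\tau$, and it has at
most $24$ transitions. No discrete place ever holds more than one
token.

\section{The Decidability Boundary and Safety Verification}\label{main}

We can now state the main results. The first concerns the number of
continuous transitions.

\begin{theorem}\label{number}
Reachability and coverability are decidable for HPNs with at most one
continuous transition, and more generally for HPNs whose continuous
part is a marked graph. Both problems are undecidable for HPNs with two
continuous transitions. This holds even for one fixed continuous part
that has six places, all bounded, and no loop places.
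\end{theorem}
\begin{proof}
Decidability is Lemma~\ref{markedgraph}. A reachable marking is
coverable, so Lemma~\ref{minsky} reduces the halting problem to each of
the two problems. \qed
\end{proof}

The second result classifies all sets of types.

\begin{theorem}\label{dichotomy}
Let $\T$ be any set of types.

(1) If every type in $\T$ is that of a source, a sink or a transfer,
then reachability and coverability are decidable for {\rm HPN}$(\T)$.

(2) Otherwise, both problems are undecidable for {\rm HPN}$(\T)$. This
holds even for one fixed continuous part without loop places, and for
nets whose discrete places never hold more than one token.
\end{theorem}
\begin{proof}
Part (1) is Lemma~\ref{simple}. For (2), choose $\tau\in\T$ that is not
simple, and apply Lemma~\ref{pcp}. \qed
\end{proof}

With a single continuous place, every continuous transition is a source
or a sink. Together with Remark~\ref{four}, this gives the following.

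\begin{corollary}\label{places}
Reachability and coverability are decidable for HPNs with one
continuous place, and undecidable for HPNs with four.
\end{corollary}

Our reductions to VASS are primitive recursive, and each decidable
class above contains the ordinary Petri nets. So reachability in these
classes is Ackermann-complete, by \cite{CO21,L21,LS19}.

As an illustration, consider a plant made of tanks, pipes between
tanks, inlets and outlets. An inlet may feed several tanks in fixed
proportions. The valves are operated by an arbitrary Petri net, which
may also draw batches of fixed size from the tanks. The property
\begin{quote}
``the first tank never holds $10$ units or more while at least three
orders are pending''
\end{quote}
says that a certain marking is not coverable, so it can be decided by
Theorem~\ref{dichotomy}(1). We note three points.
\begin{itemize}
\item The plant has many independent flows, so it is outside the
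single-rate class of \cite{BDGS01}.
\item The orders and batches are treated exactly. The algorithms of
\cite{BH17,FH15} would allow them to be divided.
\item If pipes that lose a fixed fraction of their flow are permitted,
then no algorithm decides such properties for all plants, even with
finite-state controllers.
\end{itemize}

\section{Conclusions, Discussions and Future Work}\label{concl}

We have shown that reachability and coverability are undecidable for
hybrid Petri nets, although both are decidable for each of the two
constituent models. The boundary is exact in terms of the number of
continuous transitions and in terms of their types. In the decidable
cases, what matters about the fractional parts can be handled by a
finite automaton. For marked graphs it is their order, and for
transfers it is the existence of certain cycles in a flow graph. The
integral parts are then left to a VASS.

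The negative results do not depend on the way in which continuous
transitions are interleaved. In the nets of Sections~\ref{two}
and~\ref{other}, at most one continuous transition is enabled at any
time, and there are no loop places. So the results also hold if enabled
continuous transitions run simultaneously, at freely chosen nonnegative
speeds. We have proved the positive results only for the interleaving
semantics of Section~\ref{prel}.

Some questions are not settled here. Corollary~\ref{places} does not
cover nets with two or three continuous places. The construction with
two continuous transitions uses unbounded discrete places, and the
construction with finite control uses up to $24$ continuous
transitions, so the two restrictions have not been combined. We have
also not determined the complexity of coverability in the decidable
classes. Finally, Theorem~\ref{dichotomy} classifies nets by the
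transitions they may use, and not by the way in which these are
connected. Marked graphs show that the connections matter, since they
remain decidable with forks and joins. It would be interesting to find
a structural condition that includes both of our decidable classes.

\end{document}
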